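\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\rfr#1{eq.~(\ref{#1})}

\begin{document}

\noindent{\bf\LARGE Constraining the Kehagias-Sfetsos solution with gravitational-wave chirps, for every value of the Cotton coupling}

\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The parameter $\omega$ of the Kehagias-Sfetsos (KS) solution of Ho\v{r}ava-Lifshitz gravity has been bounded from below with orbits, light rays and compact objects. The exoplanet HD209458b gives $\omega_0\doteq\omega(GM/c^2)^2\geq1.4\times10^{-18}$, and the tightest limits on a metric of this form amount to $\omega_0\gtrsim0.1$ for the same star. We first show that, in every Ho\v{r}ava theory whose potential depends on the spatial metric alone, the KS metric forces the quartic term of the graviton dispersion relation to have the coefficient $2/\omega$. The Cotton terms of the action can cancel this term at any given frequency, so we derive two timing inequalities that hold whatever their size. The first assumes about GW170817 only that its inspiral waves left before its gamma rays, and yields $\omega_0\geq5\times10^{9}$. The second assumes a mild property of the chirp emitted by GW150914, and yields $\omega_0\gtrsim10^{12}$. If the dimensionless Cotton coupling obeys $w\gtrsim10^{-32}$, the published GWTC-4.0 dispersion limit also applies and translates into $\omega_0\gtrsim5\times10^{17}$.
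\end{abstract}

\section{Introduction}\label{intro}

Ho\v{r}ava-Lifshitz (HL) gravity \cite{Hor} gives up Lorentz invariance in exchange for power-counting renormalizability: its action has two time derivatives, but up to six spatial ones. Kehagias and Sfetsos \cite{KS} considered a deformation of it with a Minkowski vacuum, and found the static solution
\begin{equation}\label{KSmetric}
ds^2=-Fc^2dt^2+\frac{dr^2}{F}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad F=1+\omega r^2-\sqrt{\omega^2r^4+4\omega mr},
\end{equation}
where $m=GM/c^2$. General Relativity (GR) is recovered for $\omega\to\infty$. Since $\omega$ is a coupling constant, it is the same for all bodies, whereas $\omega_0=\omega m^2$ is not. We always quote $\omega_0$ for the star HD209458, which has $M=1.119\,M_\odot$ and $m^2=2.73\times10^6$ m$^2$.

Iorio and Ruggiero \cite{IR} computed the KS correction to the third Kepler law and obtained $\omega_0\geq1.4\times10^{-18}$ from the period of HD209458b. With planetary ranging they later reached $\omega m_\odot^2\geq7.2\times10^{-10}$ \cite{IR2}. Other authors used the classical tests, light deflection and lensing \cite{Harko,Liu,Horvath}. The metric (\ref{KSmetric}) also occurs in four-dimensional Einstein-Gauss-Bonnet (EGB) gravity, with coupling $\alpha=1/(2\omega)$. There, compact objects and their mergers suggest $\alpha\lesssim10^7$ m$^2$ \cite{EGB}, i.e.\ $\omega_0\gtrsim0.1$. Tests of the metric can hardly go much further, because outside a body the relative correction to the potential is at most of order $1/(\omega m^2)$.

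A separate line of work concerns gravitational waves (GWs). Their dispersion in HL gravity has been known from the outset \cite{KS,TS}. Yunes, Yagi and Pretorius \cite{YYP} bounded its quartic term with the first two detections, and Ara\'ujo Filho et al.\ \cite{Araujo} did so with the GWTC-4.0 result \cite{LVK}. Aoki, Gorji and Mukohyama \cite{AGM} found $\alpha\lesssim(10\ {\rm meV})^{-2}$ from the quartic term in their Lorentz-violating version of EGB gravity. The idea of bounding the parameter of this metric through dispersion is thus already present, for another theory, in \cite{AGM}. None of these limits includes the terms of fifth and sixth order which the Cotton tensor produces in the KS theory; in \cite{Araujo} they are left for future work. Such terms were bounded separately in \cite{Gong}, and some multi-parameter waveform models were fitted in \cite{Guo}. We know of no dispersion bound on $\omega$ for the complete KS action.

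Here we obtain one. As in \cite{IR}, matter is taken to be minimally coupled to the metric. We use only the linear tensor modes, and do not address the known difficulties of the scalar sector \cite{Char,Henn}. In Section \ref{disp} we relate $\omega$ to the speed of GWs, and in Section \ref{conf} we state what a sound comparison with the data requires. Sections \ref{bns} and \ref{bbh} contain the two bounds valid for every Cotton coupling. Section \ref{cat} determines when the catalog limit can be used, and Section \ref{concl} summarizes. All observational inputs are published ones; no strain data were re-processed.

\section{KS corrections to the speed of gravitational waves}\label{disp}

Let $N$ be the lapse, and let $g_{ij}$, $K_{ij}$, $R_{ij}$, $C_{ij}$ be the metric and the extrinsic curvature, Ricci and Cotton tensors of the spatial slices. With $x^0=ct$ and $\lambda=1$, the action (2.6) of \cite{KS} can be written as
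\begin{multline}\label{action}
S=\frac{c^3}{16\pi G}\int dx^0d^3x\,N\sqrt g\,\Big[K_{ij}K^{ij}-K^2+R+\frac38\ell^2R^2\\
-(\ell R_{ij}-L^2C_{ij})(\ell R^{ij}-L^2C^{ij})\Big].
\end{multline}
The couplings $\kappa,\mu,w$ of \cite{KS} satisfy, in the units used there, $c^2=\kappa^2\mu^4/2$, $G=\kappa^2/(32\pi c)$ and $\omega=16\mu^2/\kappa^2$. The two lengths in \rfr{action} are therefore
\begin{equation}\label{dict}
\ell^2=\frac{\kappa^2}{8\mu^2}=\frac2\omega,\qquad L^2=\frac{\kappa}{\sqrt2\,w^2\mu^2}=\frac{16\pi\ell_{\rm P}^2}{w^2},
\end{equation}
where $\ell_{\rm P}$ is the Planck length. Spherical slices have $C_{ij}=0$, so no test of \rfr{KSmetric} says anything about $L$.

The first relation in \rfr{dict} is not peculiar to this action. Replace its potential with
\begin{equation}\label{general}
R-\gamma R_{ij}R^{ij}+\gamma'R^2+\dots,
\end{equation}
where the dots are any other polynomial curvature invariants of $g_{ij}$ with four to six derivatives. Suppose that \rfr{KSmetric} is a solution for some $m\neq0$. Since $K_{ij}=0$, variation of $N$ requires (\ref{general}) to vanish. At large distances $F=1-2m/r+2m^2/(\omega r^4)+\mathcal O(r^{-7})$. The eigenvalues of $R^i{}_j$ are $-F'/r$ and, twice, $(1-F)/r^2-F'/(2r)$, so that
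\begin{equation}
R=\frac{12m^2}{\omega r^6}+\mathcal O(r^{-9}),\qquad R_{ij}R^{ij}=\frac{6m^2}{r^6}+\mathcal O(r^{-9}).
\end{equation}
Every other term in (\ref{general}) is $\mathcal O(r^{-7})$. Indeed, those linear in the curvature are derivatives of $R$ by the Bianchi identity, and the rest are $R^2$, quadratic with extra derivatives, or cubic. The order $r^{-6}$ then gives
\begin{equation}\label{rigid}
\gamma=\frac2\omega=\ell^2 .
\end{equation}

Consider now a transverse traceless wave $g_{ij}=\delta_{ij}+h_{ij}$ with wavenumber $k$, angular frequency $\Omega=2\pi f$ and helicity $\sigma=\pm1$. To first order, $K_{ij}=\partial_0h_{ij}/2$, $R=0$, $R_{ij}=k^2h_{ij}/2$ and $C_{ij}=\sigma kR_{ij}$. To second order, $\sqrt gR$ contributes $-k^2|h|^2/4$. The Lagrangian in \rfr{action} becomes
\begin{equation}
\tfrac14\left[|\partial_0h|^2-k^2|h|^2-k^4(\ell-\sigma L^2k)^2|h|^2\right],
\end{equation}
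which gives the known dispersion relation \cite{KS,TS} in the form
\begin{equation}\label{DR}
\Omega=ck\sqrt{1+u^2},\qquad u\doteq\ell k(1-x),\qquad x\doteq\frac{\sigma L^2k}{\ell}.
\end{equation}
With $u'=du/dk$, the group velocity $v=d\Omega/dk$ is
\begin{equation}\label{vg}
\frac vc=\sqrt{1+u^2}+\frac{kuu'}{\sqrt{1+u^2}},\qquad kuu'=\ell^2k^2(1-x)(1-2x).
\end{equation}

We shall need one exact consequence of \rfr{vg}. Suppose that $v\leq c(1+\epsilon)$ at a wavenumber for which $x\leq1/2$ or $x\geq1$. Then $kuu'\geq0$, hence $\sqrt{1+u^2}\leq1+\epsilon$, and
\begin{equation}
\epsilon\geq\frac{u^2}{1+\sqrt{1+u^2}}+\frac{kuu'}{\sqrt{1+u^2}}\geq\frac{u^2/2+kuu'}{1+\epsilon}.
\end{equation}
In other words,
\begin{equation}\label{key}
\ell^2k^2(1-x)(3-5x)\leq2\epsilon(1+\epsilon)\qquad\text{if $x\leq1/2$ or $x\geq1$}.
\end{equation}

For the general potential (\ref{general}), the same calculation and \rfr{rigid} give
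\begin{equation}\label{DRgen}
\Omega^2=c^2k^2\left(1+\ell^2k^2+\sigma\beta_5k^3+\beta_6k^4\right)
\end{equation}
with arbitrary constants $\beta_5,\beta_6$. The KS action has $\beta_5=-2\ell L^2$ and $\beta_6=L^4$. A spatially flat expanding universe has $R_{ij}=0$, so these relations hold there too, with $k$ the physical wavenumber. A wave packet arrives before a light signal emitted with it by $D=\int(v/c-1)\,d\eta$, where $\eta$ is the conformal time and the present scale factor is one (cf.\ \cite{Ezq}). To first order in the corrections, $v/c-1=\frac32\ell^2k^2+2\sigma\beta_5k^3+\frac52\beta_6k^4$. Setting $y=f/f_*$, with $f$ the received frequency and $f_*$ any reference value, we get
\begin{equation}\label{adv}
D=p_2y^2+p_3y^3+p_4y^4,
\end{equation}
\begin{equation}\label{p2}
p_2=\frac32\ell^2\left(\frac{2\pi f_*}{c}\right)^2\int(1+z)^2d\eta\ \geq\ \frac32\ell^2\left(\frac{2\pi f_*}{c}\right)^2\frac dc,
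\end{equation}
where $d$ is the comoving distance of the source.

\section{Confrontation with the observations}\label{conf}

For a circular orbit with mean motion $n$, the correction to the period found in \cite{IR} can be rewritten as
\begin{equation}\label{kep}
\frac{P_{\omega_0}}{P^{\rm Kep}}=\ell^2\left(\frac nc\right)^2.
\end{equation}
This is the combination $\ell^2k^2$ of \rfr{DRgen}, evaluated at the orbital frequency. A GW of 100 Hz has a frequency $3\times10^7$ times higher than HD209458b, and its travel time can be controlled to one part in $10^{15}$, against two parts in $10^2$ for the Keplerian period. This is the origin of the gain.

To turn it into a bound on $\omega$ alone, two requirements must be met.
\begin{itemize}
\item More than one frequency must be used. By \rfr{vg}, $v=c$ exactly at $x=1$, however large $\ell$ is. A speed measured at one frequency in one helicity therefore sets no limit on $\omega$. Nor can we count on the other helicity, since a binary seen close to its axis emits essentially one. A fit with a purely quartic term presupposes $|x|\ll1$, which is a condition on the unknown $w$.
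\item The received chirp must not be identified with the emitted one, since that would assume $D=0$. A GR template that matches the data may be used to describe what was received. What was emitted needs a separate hypothesis, which we state in each case.
\end{itemize}

\section{The binary neutron star merger GW170817}\label{bns}

GW170817 was received as a continuous rising track covering the band from 40 to 300 Hz \cite{GW17}. The time left to merger along the track is given, to within 10\%, by
\begin{equation}\label{tau}
\tau(f)=\frac5{256}\left(\frac{G\mathcal M}{c^3}\right)^{-5/3}(\pi f)^{-8/3}.
\end{equation}
The fitted chirp mass is $\mathcal M=1.198\,M_\odot$, so that $\tau=2.22\ {\rm s}\,(100\ {\rm Hz}/f)^{8/3}$. The gamma-ray burst arrived $1.74\pm0.05$ s after the merger signal \cite{GRB}. The host galaxy is at $40.7\pm1.4\pm1.9$ Mpc, as measured without GWs \cite{Cant}. We take $d\geq35$ Mpc, i.e.\ $T\doteq d/c\geq3.6\times10^{15}$ s, and neglect the redshift $z\simeq0.01$.

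Our only hypothesis on the source is that the inspiral waves were emitted before the gamma rays. The time-of-flight argument of \cite{GRB} then applies to each component: if it is received at most $\Theta$ before the burst, it has $|v|\leq c(1+\epsilon)$ with $\epsilon=\Theta/(T-\Theta)$. Over the whole band, $\epsilon<10^{-13}$.

As $u$ is not yet known to be small, we must check which wavenumbers are present. Since $\Omega\geq ck$, the wavenumber at 40 Hz is at most $2\pi(40\ {\rm Hz})/c$. Since $|d\Omega/dk|\leq c(1+\epsilon)$, it changes by more than $2\pi(255\ {\rm Hz})/c$ on the way to 300 Hz. The change is an increase, because $k$ stays positive. By continuity, the track contains both
\begin{equation}
k_a=\frac{2\pi(110\ {\rm Hz})}c=2.305\times10^{-6}\ {\rm m^{-1}},\qquad k_b=\frac{2\pi(255\ {\rm Hz})}c=5.344\times10^{-6}\ {\rm m^{-1}},
\end{equation}
and their frequencies are at least 110 and 255 Hz. With $\Theta=1.1\,\tau+1.79$ s, we may take $\Theta_a=3.7$ s and $\Theta_b=2.0$ s.

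Let $x_a$ and $x_b=(255/110)\,x_a$ be the corresponding values of $x$ for the observed helicity. There are two cases. If $x_a\leq0.45$, which includes all negative values, then $(1-x_a)(3-5x_a)\geq0.4125$, and \rfr{key} at $k_a$ gives
\begin{equation}
\ell^2\leq\frac{2\Theta_a}{0.4125\,k_a^2T}\leq9.4\times10^{-4}\ {\rm m^2}.
\end{equation}
If $x_a>0.45$, then $x_b>1.04$ and $(1-x_b)(3-5x_b)>0.088$, and \rfr{key} at $k_b$ gives
\begin{equation}
\ell^2\leq\frac{2\Theta_b}{0.088\,k_b^2T}\leq4.5\times10^{-4}\ {\rm m^2}.
\end{equation}
Factors $1+\mathcal O(\epsilon)$ have been dropped. Thus, for every $w$ and either helicity,
\begin{equation}\label{boundA}
\ell^2\leq10^{-3}\ {\rm m^2},\qquad\omega\geq2\times10^3\ {\rm m^{-2}},\qquad\omega_0\geq5\times10^9 .
\end{equation}

The same data bound $L$. If $|x_b|\leq2$, then $L^2\leq2\ell/k_b\leq1.2\times10^4$ m$^2$. If $|x_b|>2$, then $(1-x_b)(3-5x_b)\geq7x_b^2/4$, and \rfr{key} gives $L^4k_b^4\leq8\Theta_b/(7T)$, i.e.\ $L^2\leq9\times10^2$ m$^2$. In both cases
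\begin{equation}\label{boundL}
L\leq110\ {\rm m},\qquad w\geq10^{-36}.
\end{equation}
It follows that $\ell k+L^2k^2<10^{-6}$ below 300 Hz. The terms neglected in \rfr{adv} then amount to less than $10^{-5}$ s over a gigaparsec.

\section{The binary black hole merger GW150914}\label{bbh}

GW150914 swept upwards from 35 to 250 Hz in about 0.2 s, and came from a luminosity distance of $410^{+160}_{-180}$ Mpc \cite{GW15}. There is no light signal to compare it with, but its components can be compared with one another. We use \rfr{adv} for the dominant helicity and leave $p_3,p_4$ completely free. For the KS action, \rfr{adv} has just been justified. The argument also covers every potential (\ref{general}) for which the corrections in \rfr{DRgen} are small in the band, say below $10^{-11}$.

Take $f_*=20$ Hz and the frequencies 40, 60, 100, 200, 240 Hz, i.e.\ $y=2,3,5,10,12$. They delimit four intervals, labeled $j=0,\dots,3$. Let $o_j$ be the time the received signal takes to cross interval $j$, and $e_j$ the time it would take without dispersion. Then $\delta_j\doteq e_j-o_j$ is the increment of $D$ across the interval:
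\begin{equation}
\begin{aligned}
\delta_0&=5p_2+19p_3+65p_4,&\qquad\delta_1&=16p_2+98p_3+544p_4,\\
\delta_2&=75p_2+875p_3+9375p_4,&\delta_3&=44p_2+728p_3+10736p_4 .
\end{aligned}
\end{equation}
Eliminating $p_3$ and $p_4$, and then $p_2$ as well, we obtain two identities, whose coefficients are shown rounded:
\begin{align}
14.635\,p_2&=-3\delta_0+5\delta_1-1.0940\,\delta_2+0.7201\,\delta_3,\label{sum}\\
0&=\delta_0-0.5652\,\delta_1+0.08335\,\delta_2-0.05020\,\delta_3.\label{null}
\end{align}
The terms of fifth and sixth order have dropped out.

Our hypothesis on the source is that its chirp rises and accelerates, in the sense that
\begin{equation}\label{hyp}
e_j\geq0,\qquad e_1\leq e_0/2,\qquad e_3\leq e_0/2 .
\end{equation}
For comparison, the quadrupole law (\ref{tau}) gives $e_1/e_0=0.38$ and $e_3/e_0=0.008$ for all masses. By (\ref{hyp}), the $e_j$ contribute at most $(-3+2.5+0.37)\,e_0\leq0$ to the right-hand side of \rfr{sum}. Since $o_1,o_3\geq0$, we are left with an inequality in observed quantities only,
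\begin{equation}\label{obs}
14.635\,p_2\leq3\,o_0+1.0940\,o_2 .
\end{equation}
The received track is shown in Fig.~1 of \cite{GW15}. It is roughly described by \rfr{tau} with $\mathcal M\simeq30\,M_\odot$, which gives $o_0\simeq0.08$ s and $o_2\simeq0.01$ s. We allow the wide ranges $0.04\ {\rm s}\leq o_0\leq0.1$ s and $o_2\leq0.02$ s. Then \rfr{obs} yields $p_2\leq0.022$ s, and \rfr{p2} gives
\begin{equation}\label{scal}
\ell^2\lesssim5.4\times10^{-6}\ {\rm m^2}\ \frac{150\ {\rm Mpc}}{d}.
\end{equation}

The published distance was inferred without dispersion, so we estimate how far it could be biased. From \rfr{null} and (\ref{hyp}), $0.69\,e_0\leq o_0+0.084\,o_2$, whence $e_0<1.6\,o_0$. Dispersion leaves the Fourier amplitude unchanged. At quadrupole order, that amplitude times the distance is proportional to $\mathcal M^{5/6}\propto e_0^{-1/2}$. The distance can thus have been overestimated by a factor of about $\sqrt{1.6}$ at most. The lower end of the published interval, $d\simeq220$ Mpc, would move to about 170 Mpc. We adopt $d\geq150$ Mpc and obtain, again for every $w$,
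\begin{equation}\label{boundB}
\ell\lesssim2.3\ {\rm mm},\qquad\omega\gtrsim3.7\times10^5\ {\rm m^{-2}},\qquad\omega_0\gtrsim10^{12}.
\end{equation}

\section{The GWTC-4.0 catalog}\label{cat}

The LIGO-Virgo-KAGRA Collaboration fits the relation $E^2=p^2c^2+A_4p^4c^4$, assuming that the waves are generated as in GR \cite{LVK}. Its 90\% credible interval, as quoted in \cite{Araujo}, is
\begin{equation}
-6.2\times10^2\ {\rm eV^{-2}}<A_4<1.9\times10^2\ {\rm eV^{-2}}.
\end{equation}
When $|x|\ll1$, \rfr{DR} has this form with $A_4=2/(\omega\hbar^2c^2)$. Only positive values are possible, which weakens the upper limit. Approximating the posterior by a Gaussian, with mean $-215$ eV$^{-2}$ and width $246$ eV$^{-2}$, and restricting it to $A_4>0$, we find $A_4\lesssim3\times10^2$ eV$^{-2}$ at 90\% credibility. Hence
\begin{equation}\label{boundC}
\ell\lesssim3.4\ \mu{\rm m},\qquad\omega\gtrsim1.7\times10^{11}\ {\rm m^{-2}},\qquad\omega_0\gtrsim5\times10^{17}.
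\end{equation}

For this to be legitimate, $|x|$ must be small for all the values of $\ell$ being excluded. For $\ell\geq3.4\ \mu$m and frequencies up to 5 kHz anywhere along the path, $|x|\leq31\,(L/1\ {\rm m})^2$. The propagation phase differs from the quartic one by the factor $(1-x)^2$, so it is reproduced to better than 1\% if $L\leq1$ cm. By \rfr{dict}, this means $w\geq1.2\times10^{-32}$.

\section{Conclusions}\label{concl}

We have shown that the KS metric fixes the quartic term in the dispersion of GWs throughout the class of potentials (\ref{general}). We have also derived two inequalities, (\ref{key}) and (\ref{obs}), which bound that term without neglecting the higher ones. The table compares the results with earlier limits on the metric. Its last column is the largest KS correction to the period of HD209458b that each bound allows, $P_{\omega_0}=8\times10^{-15}\ {\rm s}/\omega_0$ \cite{IR}.

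\begin{center}\small
\begin{tabular}{lcccc}
\hline
Probe & Range of $w$ & Min.\ $\omega$ (m$^{-2}$) & Min.\ $\omega_0$ & Max.\ $P_{\omega_0}$ (s)\\
\hline
HD209458b \cite{IR} & all & $5\times10^{-25}$ & $1.4\times10^{-18}$ & $6\times10^{3}$\\
Planetary ranging \cite{IR2} & all & $3\times10^{-16}$ & $9\times10^{-10}$ & $9\times10^{-6}$\\
Compact objects, EGB \cite{EGB} & -- & $5\times10^{-8}$ & $0.14$ & $6\times10^{-14}$\\
\hline
GW170817, \rfr{boundA} & all & $2\times10^{3}$ & $5\times10^{9}$ & $2\times10^{-24}$\\
GW150914, \rfr{boundB} & all & $3.7\times10^{5}$ & $10^{12}$ & $8\times10^{-27}$\\
GWTC-4.0, \rfr{boundC} & $\gtrsim10^{-32}$ & $1.7\times10^{11}$ & $5\times10^{17}$ & $2\times10^{-32}$\\
\hline
\end{tabular}
\end{center}

Even the most conservative result, \rfr{boundA}, exceeds the exoplanet bound by 27 orders of magnitude and the compact-object one by 10. No orbital measurement can reach the corrections that remain. Moreover, the KS solution has a horizon whenever $\omega m^2\geq1/2$ \cite{KS}, i.e.\ $m\geq\ell/2$. By \rfr{boundA}, KS naked singularities heavier than four Earth masses are ruled out.

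The three results do not have the same standing. Equations (\ref{boundA}) and (\ref{boundB}) follow from the stated hypotheses with conservative inputs, and carry no formal credibility level. Equation (\ref{boundC}) translates a published limit, which we have not improved; what we add is its meaning for $\omega$ and its range of validity. In view of \rfr{boundL}, the only allowed couplings it does not cover are $10^{-36}\lesssim w\lesssim10^{-32}$. A fit of \rfr{DR} to the whole catalog would probably improve on \rfr{boundB} in that window. Finally, our bounds rely on the action as well as on the metric. They need not hold for potentials that depend on the gradient of the lapse \cite{BPS}, or for scalar-tensor theories that share the line element (\ref{KSmetric}).

\end{document}
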